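\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Flags, tangent spaces and the Deligne-Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey and Shaw gave a sufficient condition, in terms of a root system,
for conjugacy classes in $\mathrm{GL}_n(\mathbb{C})$ to contain matrices which
have product $1$ and no common invariant subspace. We give a short
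self-contained proof of their theorem, working directly with matrices and flags.
The main step is a tangent space calculation which bounds the dimension of the
set of reducible solutions. Neither multiplicative preprojective algebras nor
the earlier existence theorem for closures of conjugacy classes is needed.
\end{abstract}
\maketitle

\section{Introduction}
Let $C_1,\dots,C_k$ be conjugacy classes in $\GL_n(\C)$. The Deligne-Simpson
problem asks when there are matrices $A_i\in C_i$ which satisfy
\begin{equation}
\label{e:prod}
A_1A_2\dots A_k=1
\end{equation}
and are \emph{irreducible}, in the sense that $0$ and $\C^n$ are the only subspaces
preserved by all of them. After work of Simpson \cite{Simp}, Katz \cite{Katz} and
Kostov \cite{Kostov}, an answer was conjectured by Crawley-Boevey \cite{CBipb}.
His condition was shown to be sufficient by Crawley-Boevey and Shaw \cite{CBS}, and
necessary by Crawley-Boevey and Hubery \cite{CBH} and by Shu \cite{Shu}; see also
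Hennecart \cite{Hen}. Our purpose is to give a simpler proof of sufficiency.
We begin with the notation needed to state it.

Given positive integers $w=(w_1,\dots,w_k)$, take the star-shaped graph with centre $0$
whose $i$th arm consists of vertices $[i,1],\dots,[i,w_i-1]$, numbered outwards.
Let $I$ be its vertex set and let $\epsilon_v\in\Z^I$ be the coordinate vectors.
For $\beta\in\Z^I$ put $\beta_{i0}=\beta_0$, $\beta_{i,w_i}=0$ and
$m_{ij}(\beta)=\beta_{i,j-1}-\beta_{ij}$ for $1\le j\le w_i$.
The quadratic form of the graph is
\[
q(\beta)=\sum_{v\in I}\beta_v^2-\sum_{\text{edges }uv}\beta_u\beta_v
=\beta_0^2-\sum_{i}\sum_{l<j}m_{ij}(\beta)m_{il}(\beta).
\]
We write $p(\beta)=1-q(\beta)$ and $(\beta,\gamma)=q(\beta+\gamma)-q(\beta)-q(\gamma)$.
A nonzero $\beta\in\N^I$ lies in the \emph{fundamental region} if its support is
connected and every $(\beta,\epsilon_v)\le0$. The \emph{roots} are obtained from the
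$\epsilon_v$ and the fundamental region by changing signs and applying the reflections
$s_v(\beta)=\beta-(\beta,\epsilon_v)\epsilon_v$; those in $\N^I$ are \emph{positive}.
We use two standard facts \cite{Kacbook}: $s_v$ permutes the positive roots other than
$\epsilon_v$, and a positive root with $\beta_0=0$ is supported on one arm and has
components at most~$1$. At an arm vertex $v=[i,j]$ one has
$(\beta,\epsilon_v)=m_{i,j+1}(\beta)-m_{ij}(\beta)$, and $s_v$ exchanges these two numbers.
Thus $\beta\in\N^I$ has $(\beta,\epsilon_v)\le0$ for all $v\neq0$ if and only if
\begin{equation}
\label{e:decr}
m_{i1}(\beta)\ge m_{i2}(\beta)\ge\dots\ge m_{i,w_i}(\beta)\ge0\quad\text{for all $i$.}
\end{equation}

For a collection $\xi$ of numbers $\xi_{ij}\in\C^*$ ($1\le i\le k$, $1\le j\le w_i$), put
\[
\xi^{[\beta]}=\prod_{i,j}\xi_{ij}^{m_{ij}(\beta)}.
\]
Let $R_\xi$ be the set of positive roots $\beta$ with $\xi^{[\beta]}=1$. Let $\Sigma_\xi$ be
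the set of $\alpha\in R_\xi$ such that $p(\alpha)>\sum_tp(\beta^{(t)})$ whenever
$\alpha=\beta^{(1)}+\dots+\beta^{(r)}$ with $r\ge2$ and all $\beta^{(t)}\in R_\xi$.

Returning to the conjugacy classes, choose any $w$ and $\xi$ such that
$\prod_{j=1}^{w_i}(A_i-\xi_{ij})=0$ for $A_i\in C_i$. Let $\alpha_0=n$, and let $\alpha_{ij}$
be the rank of $(A_i-\xi_{i1})\dots(A_i-\xi_{ij})$. These data determine $C_i$, for
$m_{ij}(\alpha)$ counts the Jordan blocks of $A_i$ which have eigenvalue $\xi_{ij}$ and size
at least $|\{l\le j:\xi_{il}=\xi_{ij}\}|$. The following is \cite[Theorem 1.1]{CBS}.

\begin{thm}[Crawley-Boevey and Shaw]
\label{t:DSP}
If $\alpha\in\Sigma_\xi$, then there are irreducible matrices $A_i\in C_i$
satisfying \eqref{e:prod}.
\end{thm}

The original proof, which is the only complete one we have found in the literature,
has two parts. A solution with $A_i\in\overline{C_i}$ is supplied by
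\cite[Theorem 1.3]{CBipb}, which rests on indecomposable parabolic bundles, tubular algebras
and the Riemann-Hilbert correspondence. The reducible solutions are then controlled by means of
multiplicative preprojective algebras, using a bimodule resolution, a formula for
$\mathrm{Ext}^1$, reflection functors, the stratification of a quotient variety, and the count
of modules by `top-type' in \cite[\S6]{CBnorm}.

We keep the plan of finding one solution and then comparing dimensions, but carry it out with
matrices. Apart from the facts about roots, we assume only dimension theory, generic smoothness,
the implicit function theorem, and the local solution of a linear differential equation at a
simple pole. The objects we work with are as follows. They are familiar as filtered local
systems; see \cite[Theorem 2.1]{CBipb} and \cite{Let,Yam}.

\begin{dfn}
A \emph{tuple of type $(\xi,\alpha)$} consists of a vector space $V$ of dimension $\alpha_0>0$,
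flags $V=V_{i0}\supseteq V_{i1}\supseteq\dots\supseteq V_{i,w_i}=0$ with $\dim V_{ij}=\alpha_{ij}$,
and endomorphisms $A_1,\dots,A_k$ of $V$ with
\[
(A_i-\xi_{ij})V_{i,j-1}\subseteq V_{ij}\quad\text{for all $i,j$.}
\]
We call $\alpha$ its \emph{dimension vector}. The tuple is \emph{strict} if all of these
inclusions are equalities, and it is a \emph{solution} if \eqref{e:prod} holds.
\end{dfn}

If $\xi$ and $\alpha$ come from conjugacy classes, then a strict tuple has $A_i\in C_i$, so our
task is to find a strict irreducible solution. From now on $\xi$ and $\alpha$ are allowed to vary,
and we write $n=\alpha_0$, $G=\GL_n(\C)$ and $\fg=\End(\C^n)$.

Let $\Fl(\alpha)$ be the variety of collections of flags in $\C^n$ with dimension vector $\alpha$.
When nonempty it has dimension $n^2-q(\alpha)$. Given such flags, let $\fp_i\subseteq\fg$ be the
algebra of maps preserving the $i$th flag, and let $\fn_i$ be the ideal of maps sending each
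$V_{i,j-1}$ into $V_{ij}$. Then $\fn_i=\fp_i^\perp$ for the trace form, and the possible $A_i$
form a coset of $\fn_i$. The tuples on $\C^n$ therefore form a smooth irreducible variety
$X=X(\xi,\alpha)$ of dimension $2n^2-2q(\alpha)$. The solutions form the fibre $Z=Z(\xi,\alpha)$
over $1$ of the map
\[
\mu:X\to G,\qquad \mu=A_1\dots A_k.
\]
Since $\det\mu$ has the constant value $\xi^{[\alpha]}$, we obtain the following.

\begin{lem}
\label{l:lower}
If $Z(\xi,\alpha)$ is nonempty, then $\xi^{[\alpha]}=1$ and $\dim Z(\xi,\alpha)\ge n^2-1+2p(\alpha)$.
\end{lem}

If $U\subset U'$ are invariant subspaces for a tuple, then $U'/U$ is again a tuple, with flags
given by the images of the $V_{ij}\cap U'$. In particular the factors in a composition series of
a solution are irreducible solutions, and their dimension vectors have sum $\alpha$.
Our main step is the next result, proved in Section~\ref{s:comp}.

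\begin{thm}
\label{t:upper}
The solutions which have a composition series with factors of dimension vectors
$\beta^{(1)},\dots,\beta^{(r)}$ form a constructible subset of $Z(\xi,\alpha)$ of dimension at most
\[
n^2-1+p(\alpha)+\sum_{t=1}^rp(\beta^{(t)}).
\]
\end{thm}

The same bound is obtained for representations of multiplicative preprojective algebras in
\cite[Corollary 7.3]{CBS}, following \cite{CBnorm}. What appears to be new is that it can be
read off from a single tangent space.

In Section~\ref{s:def} we deform irreducible solutions. This use of the implicit function theorem
is well known, in particular from the work of Kostov \cite{Kostov}.

\begin{thm}
\label{t:def}
Suppose that there is an irreducible solution of type $(\xi,\alpha)$.
\begin{itemize}
\item[(i)] If $\alpha$ satisfies \eqref{e:decr}, there is a strict irreducible solution of the same type.
\item[(ii)] There is a strict irreducible solution of some type $(\xi',\alpha)$ such that
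$(\xi')^{[\gamma]}\neq1$ for every $\gamma\in\Z^I$ which is not proportional to $\alpha$.
\end{itemize}
\end{thm}

As in \cite{CBipb}, the reflections have counterparts $\rho_v$ acting on $\xi$. For $v=[i,j]$
one exchanges $\xi_{ij}$ and $\xi_{i,j+1}$. For $v=0$ one puts
$\lambda=\xi^{[\epsilon_0]}=\prod_i\xi_{i1}$ and
\[
(\rho_0\xi)_{i1}=1/\xi_{i1},\qquad(\rho_0\xi)_{ij}=\lambda\,\xi_{ij}/\xi_{i1}^2\quad(j>1).
\]
Substitution shows that $\rho_v^2=1$ and
\begin{equation}
\label{e:dual}
(\rho_v\xi)^{[s_v(\beta)]}=\xi^{[\beta]}.
\end{equation}
The next statement is a form of the middle convolution of Katz \cite{Katz} and of Dettweiler and
Reiter \cite{DR}; compare \cite[\S3]{CBipb} and \cite[Theorem 1.7]{CBS}. We have no need of an
equivalence of categories, and a short direct proof is given in Section~\ref{s:MC}.

\begin{thm}
\label{t:MC}
Suppose that $\xi^{[\epsilon_v]}\neq1$, and that $\alpha_0\ge2$ or $s_v(\alpha)_0\ge1$.
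If there is a strict irreducible solution of type $(\xi,\alpha)$, then there is one of type
$(\rho_v\xi,s_v(\alpha))$.
\end{thm}

In the same section we deduce the following analogue of \cite[Theorem 1.8]{CBS}.

\begin{thm}
\label{t:root}
The dimension vector of an irreducible solution is a positive root.
\end{thm}

It remains to produce a solution in the first place, which we do in Section~\ref{s:fund}.

\begin{thm}
\label{t:exist}
If $\alpha$ is in the fundamental region and $\xi^{[\alpha]}=1$, then $Z(\xi,\alpha)$ is nonempty.
\end{thm}

The solution is the monodromy of a differential equation whose coefficients are found by linear
algebra. This is the strategy of \cite[\S\S5--7]{CBipb}, also used by Soibelman \cite{Soi},
written out for one explicit vector bundle. A single argument covers the whole fundamental
region, so the tubular case requires no separate treatment.

These results are combined in Section~\ref{s:DSP} to give Theorem~\ref{t:DSP}.

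\section{Composition series}
\label{s:comp}
This section is devoted to Theorem~\ref{t:upper}. Fix subspaces
$0=U_0\subset U_1\subset\dots\subset U_r=\C^n$ with $\dim U_t/U_{t-1}=\beta^{(t)}_0$.
Let $P\subseteq G$ be their stabilizer, let $\fp$ be its Lie algebra, and let $\fn=\fp^\perp$ be the
space of maps sending each $U_t$ into $U_{t-1}$. Let $N\subseteq X$ be the set of tuples in which
all $A_i\in P$ and each $U_t/U_{t-1}$ has dimension vector $\beta^{(t)}$. We may assume that $N$
is nonempty.

\begin{lem}
\label{l:dimN}
$N$ is a smooth locally closed subvariety of $X$, and
\[
\dim N=n^2-q(\alpha)+\dim\fp/\fn-\sum_tq(\beta^{(t)}).
\]
\end{lem}

\begin{proof}
Any two flags in a vector space have a common adapted basis. Applying this to the $i$th flag and
the $U_t$, we see that the possible $i$th flags form one $P$-orbit, and that for each of them the
possible $A_i$ form a coset of $\fp\cap\fn_i$. Thus $N$ is a product of affine bundles over
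$P$-orbits, the $i$th of dimension
\[
\dim\fp/(\fp\cap\fp_i)+\dim(\fp\cap\fn_i).
\]
In the adapted basis, this is the number of matrix units in $\fp$ which connect different layers
of the $i$th flag. An unordered pair of basis vectors in different layers contributes two such
units if both belong to the same $U_t/U_{t-1}$, and otherwise it contributes one. Hence
$\dim N=\dim\Fl(\alpha)+\sum_t\dim\Fl(\beta^{(t)})$. The formula follows, since
$\sum_t(\beta^{(t)}_0)^2=\dim\fp/\fn$.
\end{proof}

Fix a solution $y\in N\cap Z$. The proof above exhibits two kinds of vectors in the tangent space
$T_yN$, each affecting only the $i$th matrix and flag:
\begin{itemize}
\item[(a)] an element $u\in\fp$ acts on both, so that $\dot A_i=[u,A_i]$;
\item[(b)] the flag is fixed, and $\dot A_i$ is any element of $\fp\cap\fn_i$.
\end{itemize}
Let $T$ be the kernel of $d\mu:T_yN\to\fg$, and let $K\subseteq\fg$ be the orthogonal of its image
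under the trace form. Thus
\begin{equation}
\label{e:dimT}
\dim T=\dim N-\dim\fg/K.
\end{equation}
For $x\in\fg$, let $x\cdot y\in T_yX$ be the vector given by the simultaneous action of $G$ on
all of the matrices and flags.

\begin{lem}
\label{l:key}
If $x\in K$, then $[x,A_i]\in\fn$ for all $i$, and $x\cdot y\in T$.
\end{lem}

\begin{proof}
Put $x_1=x$ and $x_{i+1}=A_i^{-1}x_iA_i$. Using \eqref{e:prod}, any vector in $T_yN$ satisfies
\[
0=\sum_i\tr(x\,A_1\dots A_{i-1}\dot A_iA_{i+1}\dots A_k)=\sum_i\tr(x_i\dot A_iA_i^{-1}).
\]
The vectors (a) give $\tr((x_i-x_{i+1})u)=0$ for all $u\in\fp$. Thus every $x_i$ is congruent to
$x$ modulo $\fn$. Since $A_i\in P$, it follows that $A_i^{-1}xA_i-x\in\fn$, so $[x,A_i]\in\fn$.

The vectors (b), with $\dot A_i=uA_i$ and $u\in\fp\cap\fn_i$, give
$x_i\in(\fp\cap\fn_i)^\perp=\fn+\fp_i$. For each $i$ we can therefore write $x=x'+x''$ with
$x'\in\fn$ and $x''\in\fp_i$. Consider the action on the $i$th matrix and flag. That of $x'$ is a
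vector of kind (a). That of $x''$ fixes the flag and has
\[
\dot A_i=[x'',A_i]=[x,A_i]-[x',A_i]\in\fn.
\]
This commutator also lies in $\fn_i$, because $A_i$ is a scalar on each layer of the flag, so we
have a vector of kind (b). Summing over $i$ gives $x\cdot y\in T_yN$. Finally
$d\mu(x\cdot y)=[x,\mu(y)]=0$.
\end{proof}

We also have $\fp\cdot y\subseteq T$, since $P$ preserves $N\cap Z$. By the lemma and \eqref{e:dimT},
\[
\dim(T+\fg\cdot y)\le\dim T+\dim\fg/(K+\fp)=\dim N-\dim\fp/(K\cap\fp).
\]
The point is that the unknown dimension of $K$ has cancelled, leaving only $K\cap\fp$.

Let $Y$ be the open subset of $N\cap Z$ on which all $U_t/U_{t-1}$ are irreducible, and suppose
that $y\in Y$. By Lemma~\ref{l:key} and Schur's Lemma, an element of $K\cap\fp$ acts as a scalar
on each $U_t/U_{t-1}$. Thus $\dim(K\cap\fp)\le\dim\fn+r$, and Lemma~\ref{l:dimN} gives
\begin{equation}
\label{e:bound}
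\dim(T+\fg\cdot y)\le\dim N-\dim\fp/\fn+r=n^2-1+p(\alpha)+\sum_tp(\beta^{(t)}).
\end{equation}
The set in Theorem~\ref{t:upper} is the image of the action map $G\times Y\to X$, so it is
constructible. Let $Y'$ be an irreducible component of $Y$, with its reduced structure. By generic
smoothness, $\dim GY'$ is the rank of the differential of $G\times Y'\to X$ at a general point.
By equivariance this point can be taken to be of the form $(1,y)$. The image of the differential
is then $T_yY'+\fg\cdot y\subseteq T+\fg\cdot y$, so the theorem follows from \eqref{e:bound}.

\section{Deformations}
\label{s:def}
To prove Theorem~\ref{t:def}, let $y$ be an irreducible solution of type $(\xi,\alpha)$, and
consider the map
\[
G^k\to\SL_n(\C),\qquad(h_i)\mapsto h_1A_1h_1^{-1}\dots h_kA_kh_k^{-1}.
\]
Suppose that $x$ is orthogonal to the image of its differential at the identity. The first paragraph
of the proof of Lemma~\ref{l:key}, with $\fp=\fg$ and $\fn=0$, shows that $x$ commutes with the $A_i$.
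Thus $x$ is a scalar, and the differential is surjective.

Now let $y'$ be a tuple of type $(\xi',\alpha)$ with $(\xi')^{[\alpha]}=1$, whose matrices $A_i'$ are
sufficiently near the $A_i$. The implicit function theorem gives $h_i$ near $1$ such that the
matrices $h_iA_i'h_i^{-1}$ have product $1$. They are irreducible, as this is an open condition.
Moving the $i$th flag by $h_i$, we obtain an irreducible solution of type $(\xi',\alpha)$, and it
is strict if $y'$ is. It is therefore enough to find suitable strict tuples arbitrarily near $y$.

(i) The strict tuples form a Zariski open subset of the irreducible variety $X$, so they are dense
in the usual topology provided that one exists. Fix $i$, and write $m_j=m_{ij}(\alpha)$, $m_{w_i+1}=0$
and $f_j=(z-\xi_{i1})\dots(z-\xi_{ij})$. By \eqref{e:decr} we can form the space
\[
V=\bigoplus_{j=1}^{w_i}\bigl(\C[z]/(f_j)\bigr)^{m_j-m_{j+1}}.
\]
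Let $A_i$ be multiplication by $z$ and let $V_{ij}=f_jV$. Then $\dim V_{i,j-1}/V_{ij}=m_j$.
Doing this for each $i$, and identifying the spaces with $\C^n$, gives a strict tuple.

(ii) Put $\xi'_{ij}=\xi_{ij}\exp(t_{ij})$, where $t$ is a small vector in the hyperplane
$\sum m_{ij}(\alpha)t_{ij}=0$. If $\gamma$ is not proportional to $\alpha$, the linear form
$\sum m_{ij}(\gamma)t_{ij}$ is nonzero on this hyperplane. By avoiding countably many proper affine
subspaces, we can thus ensure that $(\xi')^{[\gamma]}\neq1$ for all such $\gamma$. Split the $i$th
flag of $y$, and add $\xi'_{ij}-\xi_{ij}$ to $A_i$ on the $j$th summand. This gives a tuple of type
$(\xi',\alpha)$ near $y$. Taking $\gamma=\epsilon_{[i,j]}+\dots+\epsilon_{[i,l-1]}$ shows that
$\xi'_{ij}\neq\xi'_{il}$ for $j<l$. Hence $A_i'-\xi'_{ij}$ is invertible on $V_{ij}$, and the tuple
is strict.

\section{Middle convolution}
\label{s:MC}
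We turn to Theorem~\ref{t:MC}, and fix a strict irreducible solution of type $(\xi,\alpha)$.

If $v=[i,j]$, the hypothesis says that $\xi_{ij}\neq\xi_{i,j+1}$. Then $A_i$ is diagonalizable on
$V_{i,j-1}/V_{i,j+1}$, where these two numbers occur as eigenvalues with multiplicities
$m_{ij}(\alpha)$ and $m_{i,j+1}(\alpha)$. Replacing $V_{ij}$ by $(A_i-\xi_{i,j+1})V_{i,j-1}$, and
changing nothing else, gives the required solution.

Let $v=0$, so that $\lambda=\prod_i\xi_{i1}\neq1$. Put $B_i=A_i/\xi_{i1}$. Then
$B_1\dots B_k=\lambda^{-1}$ and $(B_i-1)V=V_{i1}$. For each $i$, consider the maps
\begin{equation}
\label{e:maps}
\lambda B_i-1\quad\text{and}\quad B_j-1\quad(j\neq i).
\end{equation}
They are not all zero, for otherwise $\alpha_0=1$ and $s_0(\alpha)_0=\alpha_{i1}-1\le0$.
The intersection of their kernels and the sum of their images are invariant subspaces, so they are
$0$ and $V$ respectively.

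Let $W=\bigoplus_iV_{i1}$, with projections $\pi_i\in\End(W)$, and let $\sigma:W\to V$ be the sum
map. The $B_i$ act trivially on its cokernel, so $\lambda\neq1$ implies that $\sigma$ is onto.
For any $\phi\in\End(W)$, with strictly upper triangular part $u=\sum_{i<j}\pi_i\phi\pi_j$,
multiplying out gives
\begin{equation}
\label{e:killing}
(1+\pi_1\phi)\dots(1+\pi_k\phi)=1+(1+u+u^2+\dots)\phi=1+(1-u)^{-1}\phi.
\end{equation}
We denote this product by $\Pi(\phi)$. (The identity goes back to Killing and Coxeter. Its use for
rescaling a product of pseudo-reflections is due to Boalch \cite{Boalch}.)

Take $\phi$ to have $(i,j)$ block $B_i-1:V_{j1}\to V_{i1}$. Then $1+\pi_i\phi$ is the identity on
$\Ker\sigma$, and it induces $B_i$ on $W/\Ker\sigma=V$. Define
\[
\psi=\lambda\phi+(\lambda-1)(1-u).
\]
Its $(i,j)$ block is $B_i-1$, $\lambda B_i-1$ or $\lambda(B_i-1)$, according as $i<j$, $i=j$ or $i>j$.
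In particular its strictly upper triangular part is again $u$, so \eqref{e:killing} gives
\[
\Pi(\psi)=\lambda\,\Pi(\phi),\qquad\Ker(\Pi(\psi)-1)=\Ker\psi.
\]
Thus $\Pi(\psi)$ acts as $\lambda$ on $\Ker\sigma$ and as $1$ on $W/\Ker\sigma$, and therefore
$W=\Ker\sigma\oplus\Ker\psi$. Let $V'=W/\Ker\psi$, and let $A_i'$ be the endomorphism of $V'$
induced by $\xi_{i1}^{-1}(1+\pi_i\psi)$. We have shown that $\dim V'=s_0(\alpha)_0$ and
$A_1'\dots A_k'=1$.

An element of $V_{i1}\cap\Ker\psi$ is killed by all of the maps \eqref{e:maps}. Hence each $V_{i1}$
embeds in $V'$, and in particular $V'\neq0$. Since the images of these maps span $V$,
\[
\pi_i\psi(W)=(B_i-1)\Bigl((\lambda B_i-1)V+\sum_{j\neq i}(B_j-1)V\Bigr)=V_{i1}.
\]
Thus $A_i'-\xi_{i1}^{-1}$ has image $V_{i1}$, and on this subspace $A_i'$ acts as
$\lambda\xi_{i1}^{-2}A_i$. With the flags $V'\supseteq V_{i1}\supseteq V_{i2}\supseteq\cdots$ we
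therefore have a strict solution of type $(\rho_0\xi,s_0(\alpha))$.

To see that it is irreducible, let $L\subseteq W$ be the inverse image of an invariant subspace of
$V'$, and put $L_i=L\cap V_{i1}$. Then $\pi_i\psi(L)\subseteq L_i$, and the description of the blocks
of $\psi$ gives $(B_i-1)L_j\subseteq L_i$ for all $i$ and $j$. The sum of the $L_j$ in $V$ is thus
invariant. If it is $0$, then $L=\Ker\psi$. If it is $V$, then $V_{i1}=(B_i-1)V\subseteq L_i$ for all
$i$, so $L=W$. This proves Theorem~\ref{t:MC}.

Theorem~\ref{t:root} follows by induction on $\sum_v\alpha_v$. If $\alpha_0=1$, then reflections at
arm vertices take $\alpha$ to $\epsilon_0$. We may thus assume that $\alpha_0\ge2$ and that $\alpha$
is outside the fundamental region. Its support is connected, so $(\alpha,\epsilon_v)>0$ for some $v$.
Moreover $\alpha$ is not proportional to $\epsilon_v$, since the $A_i$ are not all scalars.
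Theorems~\ref{t:def}(ii) and~\ref{t:MC} now give an irreducible solution with the smaller dimension
vector $s_v(\alpha)$. Hence $s_v(\alpha)$ and $\alpha$ are roots.

\section{The fundamental region}
\label{s:fund}
Let $\xi$ and $\alpha$ be as in Theorem~\ref{t:exist}. By \eqref{e:decr}, we have $n>0$ and
$\Fl(\alpha)\neq\emptyset$. Write $\xi_{ij}=\exp(2\pi\sqrt{-1}\,\zeta_{ij})$ in such a way that, for
fixed $i$, no two of the $\zeta_{ij}$ differ by a nonzero integer. Since $\xi^{[\alpha]}=1$, the number
\[
d=\sum_{i,j}m_{ij}(\alpha)\zeta_{ij}
\]
is an integer. After adding the same integer to every $\zeta_{1j}$, we may suppose that $0\le d<n$.

Let $H$ be the algebra of polynomial matrices which, for the decomposition
$\C^n=\C^d\oplus\C^{n-d}$, have the form
\[
f(z)=\begin{pmatrix}f_1&g+zh\\0&f_2\end{pmatrix}
\]
with $f_1,f_2,g,h$ constant, and put $\tau(f)=\tr f_1$. (This is the endomorphism algebra of the bundle
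$\mathcal{O}(1)^d\oplus\mathcal{O}^{n-d}$ on the projective line.) Fix distinct points
$a_1,\dots,a_k\in\C$. Any $F\in\Fl(\alpha)$ defines a subalgebra
\[
H_F=\{f\in H: f(a_i)\in\fp_i\text{ for all }i\}.
\]
We choose $F=(V_{ij})$ so that $\dim H_F$ is as small as possible.

\begin{lem}
\label{l:idem}
If $e\in H_F$ is idempotent, there is a number $c$ such that $\tau(e)=cd$ and
$\dim e(a_i)V_{ij}=c\,\alpha_{ij}$ for all $i$ and $0\le j\le w_i$.
\end{lem}

\begin{proof}
Define $\beta$ by $\beta_{ij}=\dim e(a_i)V_{ij}$, noting that $\beta_0=\tr e(a_i)$ is independent of $i$.
Put $e'=1-e$, $\gamma=\alpha-\beta$ and $b=\tau(e)$.

Given $u_1,\dots,u_k\in\fg$, let $F(t)$ be obtained by moving the $i$th flag by $\exp(tu_i)$.
Then $H_{F(t)}$ is the kernel of the linear map
\[
H\to\bigoplus_i\fg/\fp_i,\qquad f\mapsto\bigl(\exp(-tu_i)f(a_i)\exp(tu_i)\bigr)_i.
\]
By the choice of $F$, its rank is constant near $t=0$. Thus $e$ extends to a holomorphic family
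$e+tf+\dots\in H_{F(t)}$. Taking the coefficient of $t$ gives $f(a_i)+[e(a_i),u_i]\in\fp_i$, and hence
$(e'fe)(a_i)\equiv e'(a_i)u_ie(a_i)$ modulo $\fp_i$. This shows that the evaluation map
\[
e'He\to\bigoplus_ie'(a_i)\,(\fg/\fp_i)\,e(a_i)
\]
is onto. Its target has dimension $\sum_i\sum_{l<j}m_{ij}(\beta)m_{il}(\gamma)$, which we write as
$\beta_0\gamma_0-\langle\beta,\gamma\rangle$. This defines a bilinear form with
$\langle\beta,\beta\rangle=q(\beta)$. The diagonal blocks of $e$ have ranks $b$ and $\beta_0-b$.
Counting separately in the ideal $f_1=f_2=0$ of $H$ and in the quotient by it, we find
\begin{align*}
\dim e'He&=2(d-b)(\beta_0-b)+(d-b)b+(\gamma_0-d+b)(\beta_0-b)\\
&=\beta_0\gamma_0+d\beta_0-nb.
\end{align*}
Comparing dimensions, and then exchanging $e$ and $e'$, gives
\begin{equation}
\label{e:two}
\langle\beta,\gamma\rangle\ge nb-d\beta_0,\qquad\langle\gamma,\beta\rangle\ge d\beta_0-nb.
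\end{equation}
Adding these, $(\beta,\gamma)\ge0$.

On the other hand, write $\beta_v=c_v\alpha_v$ with $0\le c_v\le1$. Expanding both sides verifies
the following identity of Kac \cite{Kac}:
\[
(\beta,\gamma)=\sum_vc_v(1-c_v)\,\alpha_v\,(\alpha,\epsilon_v)
-\sum_{\text{edges }uv}\alpha_u\alpha_v(c_u-c_v)^2.
\]
Since $\alpha$ is in the fundamental region, it follows that $(\beta,\gamma)=0$, and that $c_v$ has a
constant value $c$ on the support of $\alpha$. Thus $\beta=c\alpha$. Now $\langle\beta,\gamma\rangle$
and $\langle\gamma,\beta\rangle$ are equal, so both vanish, and \eqref{e:two} gives $b=cd$.
\end{proof}

The next lemma is a case of Weil's criterion for the existence of a connection, whose parabolic form
is \cite[Theorem 7.1]{CBipb}. Here it is elementary.

\begin{lem}
\label{l:res}
There are $R_1,\dots,R_k\in\fg$ with $(R_i-\zeta_{ij})V_{i,j-1}\subseteq V_{ij}$ for all $i,j$, and with
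$\sum_i\tr(R_if(a_i))=\tau(f)$ for all $f\in H$.
\end{lem}

\begin{proof}
Choose any $R_i$ satisfying the first condition, and put $\ell(f)=\sum_i\tr(R_if(a_i))-\tau(f)$.
For $f\in H_F$ we have
\[
\ell(f)=\sum_{i,j}\zeta_{ij}\tr\bigl(f(a_i)\mid V_{i,j-1}/V_{ij}\bigr)-\tau(f).
\]
This is zero if $f$ is nilpotent, and by Lemma~\ref{l:idem} it is $cd-cd=0$ if $f$ is idempotent.
Such elements span any finite-dimensional $\C$-algebra, by Jordan decomposition. Thus $\ell$ is a
linear form on $H/H_F$, which embeds in $\bigoplus_i\fg/\fp_i$. As $\fp_i^\perp=\fn_i$, there are
$x_i\in\fn_i$ with $\ell(f)=\sum_i\tr(x_if(a_i))$ for all $f\in H$. Now replace $R_i$ by $R_i-x_i$.
\end{proof}

Consider the system of differential equations
\[
\frac{d\eta}{dz}=R(z)\eta,\qquad R(z)=\sum_{i=1}^k\frac{R_i}{z-a_i}.
\]
The second condition in Lemma~\ref{l:res} says that
$\sum_iR_i=\left(\begin{smallmatrix}1&*\\0&0\end{smallmatrix}\right)$, and that the lower left block of
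$\sum_ia_iR_i$ is zero. Hence, as $z\to\infty$,
\[
R(z)=\begin{pmatrix}z^{-1}+O(z^{-2})&O(z^{-1})\\O(z^{-3})&O(z^{-2})\end{pmatrix}.
\]
Dividing the first $d$ components of $\eta$ by $z$ produces a system whose coefficient matrix is
$O(z^{-2})$, and which is therefore nonsingular at $\infty$. Thus the monodromy around $\infty$ is
trivial, and the monodromy matrices $A_i$ along suitable loops around the $a_i$ satisfy \eqref{e:prod}.

No two eigenvalues of $R_i$ differ by a nonzero integer, so near $a_i$ there is a fundamental solution
$S(z)(z-a_i)^{R_i}$ with $S$ holomorphic and invertible \cite[Chapter 4, Theorem 4.1]{CL}. Consequently
$A_i=h_i\exp(2\pi\sqrt{-1}\,R_i)h_i^{-1}$ for some $h_i\in G$. With the flags $h_iV_{ij}$, the $A_i$
form a solution of type $(\xi,\alpha)$, and Theorem~\ref{t:exist} is proved.

\section{Deligne-Simpson problem}
\label{s:DSP}
To prove Theorem~\ref{t:DSP} we show that, for every $\xi$ and every $\alpha\in\Sigma_\xi$ with
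$\alpha_0>0$, there is a strict irreducible solution of type $(\xi,\alpha)$. We use induction on
$\sum_v\alpha_v$. For $\alpha=\epsilon_0$ one takes $A_i=\xi_{i1}$, so assume that $\alpha\neq\epsilon_0$.

Suppose first that $(\alpha,\epsilon_v)\le0$ for all $v$. Then $\alpha$ satisfies \eqref{e:decr} and lies
in the fundamental region. By Theorem~\ref{t:exist} and Lemma~\ref{l:lower}, $Z$ is nonempty, of
dimension at least $n^2-1+2p(\alpha)$. A reducible solution has $r\ge2$ composition factors, and their
dimension vectors $\beta^{(t)}$ belong to $R_\xi$ by Lemma~\ref{l:lower} and Theorem~\ref{t:root}.
Hence $\sum_tp(\beta^{(t)})<p(\alpha)$. There are only finitely many such decompositions of $\alpha$,
so by Theorem~\ref{t:upper} the reducible solutions form a set of dimension less than
$n^2-1+2p(\alpha)$. Thus there is an irreducible solution, and by Theorem~\ref{t:def}(i) there is a
strict one.

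Otherwise choose $v$ with $(\alpha,\epsilon_v)>0$, taking $v\neq0$ if possible. Then
$\alpha'=s_v(\alpha)$ is a smaller positive root. We have $\alpha'_0>0$. Indeed, if $\alpha'_0=0$,
then $v=0$ and $\alpha_0=\sum_i\alpha'_{i1}\le1$. The choice of $v$ means that $\alpha$ satisfies
\eqref{e:decr}, and this forces $\alpha=\epsilon_0$.

We also have $\xi^{[\epsilon_v]}\neq1$. If not, $\alpha=\alpha'+\epsilon_v+\dots+\epsilon_v$ is a
decomposition into elements of $R_\xi$ with $p(\alpha')=p(\alpha)$ and $p(\epsilon_v)=0$, contrary to
$\alpha\in\Sigma_\xi$. By \eqref{e:dual}, $\epsilon_v$ therefore belongs to neither $R_\xi$ nor
$R_{\rho_v\xi}$, and $s_v$ is a bijection between these sets. It preserves sums and $p$, so
$\alpha'\in\Sigma_{\rho_v\xi}$. By induction there is a strict irreducible solution of type
$(\rho_v\xi,\alpha')$. Since $s_v(\alpha')_0=\alpha_0\ge1$, Theorem~\ref{t:MC} turns it into one of
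type $(\xi,\alpha)$. This finishes the proof.

\end{document}
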